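\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\def\RHom{{\mathbf R}\!\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\rad{\operatorname{rad}}
\def\Do{{\mathbf D}}
\def\wc{\omega^\bullet}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\cL{{\mathcal L}}
\def\ZZ{{\mathbb Z}}
\def\es{\emptyset}
\def\sm{\setminus}

\begin{document}
\title[Auslander dualizing complexes of simplicial complexes]
{Auslander dualizing complexes of the incidence algebra of a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the incidence algebra of a finite regular cell complex $\Sigma$, the empty cell included. Yanagawa obtained from Verdier duality an Auslander dualizing complex $\wc$ over $R\otimes_kR$. We show that any Auslander dualizing complex between the incidence algebras of two regular cell complexes is determined, up to shift, by a bijection between their cells. When $\Sigma$ is simplicial and the second complex is a meet-semilattice, we find all such dualizing complexes. They are nested combinations of Verdier, Poincar\'e and Alexander duality. In particular, for every simplicial complex we list the Auslander dualizing complexes over $R\otimes_kR$ and decide whether $\wc$ is essentially the only one.
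\end{abstract}

\maketitle

\section{Introduction}
Fix a field $k$. For a finite regular cell complex $\Sigma$ with $\es\in\Sigma$, let $R=R_\Sigma$ be the incidence algebra of its poset of cells. The main theorem of Yanagawa \cite{Y1} says that Verdier duality lifts to a dualizing complex $\wc$ over $R\otimes_kR$ which satisfies the Auslander condition of Yekutieli and Zhang \cite{YZ1}. In this paper we pass from existence to classification. We take a second regular cell complex $\Gamma$, possibly equal to $\Sigma$, and ask for \emph{all} Auslander dualizing complexes over $R_\Sigma\otimes_kR_\Gamma$.

Later work has concentrated on Verdier duality itself. Curry \cite{C} treated it as an equivalence between cellular sheaves and cosheaves, and Aoki \cite{A} determined the finite posets on which it holds. Sancho de Salas and Torres Sancho \cite{ST} proved that a complex of sheaves on a finite poset which induces a duality through the \emph{internal} Hom is unique up to a shift and an invertible sheaf. A dualizing complex of bimodules need not be of this kind. For example, the simplex also carries the Alexander duality functor (see \cite{Y2}).

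Theorem~\ref{general} deals with arbitrary $\Sigma$ and $\Gamma$. It states that an Auslander dualizing complex is determined up to shift by a bijection $\varphi:\Sigma\to\Gamma$, and it gives a homological criterion for a bijection to occur. So there are finitely many such complexes up to shift, and $\wc$ is the one with $\varphi=\mathrm{id}$.

Our main result, Theorem~\ref{main}, lists the bijections which occur when $\Sigma$ is a simplicial complex and $\Gamma$ is a meet-semilattice. Call a set $I$ of vertices \emph{reversible} if the faces properly contained in $I$ form a connected closed homology manifold $K_I$ of positive dimension, and all nonempty faces of $K_I$ are joined to the same faces outside $I$. The order of $\Gamma$ is obtained from that of $\Sigma$ in two steps. First, for a family of reversible sets which are pairwise nested or disjoint, each $K_I$ is replaced by its Poincar\'e dual. Then a simplex which is a join factor of $\Sigma$, possibly empty, is turned upside down, as in Alexander duality. Every isomorphism of a poset so obtained with $\Gamma$ comes from an Auslander dualizing complex, and there are no others.

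The case $\Gamma=\Sigma$ is Corollary~\ref{self}. There the manifolds $K_I$ must be cycles or boundaries of simplices. Thus $\wc$ is the only Auslander dualizing complex over $R\otimes_kR$, up to shifts and automorphisms of $\Sigma$, if and only if $\Sigma$ is not a cone and has no reversible set of these two kinds. This holds for every connected closed manifold of positive dimension which is not a homology sphere (Corollary~\ref{mfd}). In contrast, the simplices with $1,\dots,5$ vertices have $2,4,10,42,284$ essentially different Auslander dualizing complexes.

To prove that the list is complete, we attach to each face a monotone Boolean function of its vertices (\S4), and show that these functions decompose along a single tree (\S5). This uses both that $\Sigma$ is simplicial and that $\Gamma$ is a meet-semilattice. Without these hypotheses we have the criterion of Theorem~\ref{general}, but no explicit list.

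\section{Preparation}
A \emph{cell complex} means a finite regular CW complex, identified with its poset of cells, including the least element $\es$. We allow the complex $\{\es\}$. Put $|x|:=\dim x+1$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. The sign $\subset$ allows equality.

A simplicial complex is a \emph{homology sphere} if it is Gorenstein* over $k$. It is a \emph{closed homology manifold} if the links of its nonempty faces are homology spheres. Both are topological properties. A poset is \emph{spherical} if the order complex of every open interval is a homology sphere. Its M\"obius function is then $\pm1$ on every interval. Cell complexes are spherical. We need two canonical homeomorphisms of order complexes \cite{W}. For posets with least elements, $(P\times Q)\sm\hat0$ is the join of $P\sm\hat0$ and $Q\sm\hat0$, compatibly with order ideals of $P$ and $Q$. For bounded posets with $\hat0\ne\hat1$, the proper part of $P\times Q$ is the suspension of the join of the proper parts. Hence products of spherical posets are spherical.

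A left $R_\Sigma$-module is a commutative diagram of vector spaces with maps $N_x\to N_y$ for $x\le y$. Let $D^b(\Sigma)$ be the bounded derived category of finite dimensional modules. The simple module at $x$ is $S_x$. Its projective cover $P_x$ lives on $\{y\ge x\}$, and its injective hull $E_x$ lives on $\{y\le x\}$. For $N\in D^b(\Sigma)$ we have the \emph{stalk} $N_x=\RHom(P_x,N)=\RHom(N,E_x)^\vee$, the \emph{costalk} $N^!_x:=\RHom(S_x,N)$, and a triangle
\begin{equation}\label{tri}
N^!_x\to N_x\to\RHom(\rad P_x,N)\to .
\end{equation}
The third term is an iterated extension of the $N^!_y$ with $y>x$, each used once. By resolving $\rad P_x$, it is also an iterated extension of complexes $N_y[-m]$ with $y>x$ and $m\ge0$. If $x$ is maximal in the support of $N$, then $N_x^!=N_x$. If $x$ is minimal in it, then $\RHom(N,S_x)=N_x^\vee$.

Let $\Omega$ be a bounded complex of finite dimensional $R_\Sigma\otimes_kR_\Gamma$-modules. We write $D$ for both functors $\RHom(-,\Omega)$ between $D^b(\Sigma)$ and $D^b(\Gamma)$. They are adjoint, and our algebras have finite global dimension. So $\Omega$ is a \emph{dualizing complex} in the sense of \cite[Definition~1.1]{YZ1} if and only if one of them is an anti-equivalence, and then $DD\cong\mathrm{id}$. For a module $N$, put $j(N):=\inf\{q\mid\Ext^q(N,\Omega)\ne0\}$. A dualizing complex is \emph{Auslander} if $j(N')\ge q$ for every module $N$ over either algebra and every submodule $N'\subset\Ext^q(N,\Omega)$. In this case $j(N)$ is the minimum of $j$ over the composition factors of $N$ \cite[Lemma~2.11]{YZ1}.

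By \cite[\S3]{Y1}, there is a dualizing complex $\wc_\Sigma$ over $R_\Sigma\otimes_kR_\Sigma$ whose duality functor $\Do=\Do_\Sigma$ satisfies $\Do\Do\cong\mathrm{id}$, $\Do S_x\cong E_x[\dim x]$ and $\Do E_x\cong S_x[\dim x]$. Consequently
\begin{equation}\label{swap}
(\Do N)_x\cong(N_x^!)^\vee[\dim x],\qquad(\Do N)^!_x\cong(N_x)^\vee[\dim x].
\end{equation}

\section{Dualizing complexes and bijections of cells}
In this section $\Sigma$ and $\Gamma$ are arbitrary cell complexes. Let $\delta:\Sigma\to\ZZ$ be a function. Following the description of intermediate extensions in \cite{BBD}, we call $L\in D^b(\Sigma)$ a \emph{$\delta$-intersection complex of $y$} if it is supported on $\{z\le y\}$, if $L_y\cong k[\delta(y)]$, and if for all $z\ne y$
\begin{equation}\label{ic}
H^q(L_z)=0\ \text{ for }q\ge-\delta(z),\qquad H^q(L^!_z)=0\ \text{ for }q\le-\delta(z).
\end{equation}
Such an $L$ lies in degrees $\ge-\delta(y)$. Indeed, for $z<y$ the cohomology of $L_z$ embeds in that of the third term of \eqref{tri}, and descending induction on $z$ applies.

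The next lemma is a concrete form of known facts. The bijection comes from the step duality of \cite[Theorem~2.15]{YZ1} (compare the grade bijection of \cite{I}), and the relation with perversities is \cite[Theorem~7.9]{YZ2}. For derived categories of perverse sheaves on triangulated and stratified spaces, see \cite{P,V,CW}.

\begin{lem}\label{bij}
Let $\Omega$ be an Auslander dualizing complex over $R_\Sigma\otimes_kR_\Gamma$, and put $\delta(x):=-j(S_x)$ for cells of either complex. There is a unique bijection $\varphi_\Omega=\varphi:\Sigma\to\Gamma$ such that, for all $y$, $DS_{\varphi y}$ is a $\delta$-intersection complex of $y$ and $DS_y$ is one of $\varphi y$.
\end{lem}

\begin{proof}
The Auslander condition gives, in both directions,
\begin{equation}\label{aus}
H^q(DS_x)_y\ne0\ \Longrightarrow\ -\delta(x)\le q\le-\delta(y).
\end{equation}
Consider the two matrices $(\dim H^{-n}(DS_x)_y)$ indexed by the cells with $\delta=n$. Reading $DD\cong\mathrm{id}$ in the Grothendieck groups shows that they are inverse to each other. Their entries are nonnegative integers, so they are permutation matrices. This defines a bijection $\varphi$ preserving $\delta$.

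Let $L=DS_{\varphi y}$, let $z\ne y$, and put $i=\delta(z)$. If $S_x$ is a composition factor of $H^q(L)$, then $D(S_x[-q])$ lies in degrees $\ge0$ by \eqref{aus}. So the triangle $D(\tau^{\ge-i}L)\to S_{\varphi y}\to D(\tau^{<-i}L)$ embeds $H^0D(\tau^{\ge-i}L)$ in $S_{\varphi y}$. A factor $S_x[-q]$ with $q\ge-i$ has $\delta(x)\le i$, so it contributes to the stalk of $D(\tau^{\ge-i}L)$ at $\varphi z$ only if $x=z$ and $q=-i$. It then contributes $k$ in degree $0$. Hence $H^{-i}(L_z)=0$, which is the first half of \eqref{ic}.

Next, $L^!_z=\RHom(S_z,L)\cong\RHom(S_{\varphi y},DS_z)$ lies in degrees $\ge-\delta(y)$ and in degrees $\ge-i$. If $H^{-i}(L^!_z)\ne0$, then $\delta(y)\ge i$ and $S_{\varphi y}$ embeds in $H^{-i}(DS_z)$. This forces $y=z$, so the second half of \eqref{ic} holds. At a maximal cell of the support of $L$ the stalk equals the costalk, so this cell is $y$. The same argument applies to $DS_y$, and uniqueness is clear.
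\end{proof}

Let $\preceq$ be a second partial order on the set $\Sigma$. A \emph{model} of $\preceq$ consists of functions $\delta,\rho:\Sigma\to\ZZ$ and objects $M(y)\in D^b(\Sigma)$ with the following properties.
\begin{itemize}
\item[(i)] $M(y)[\rho(y)]$ is a $\delta$-intersection complex of $y$.
\item[(ii)] $\RHom(M(y),M(x))$ is $k$, in degree $0$, if $x\preceq y$, and is zero otherwise. Composites of nonzero morphisms between these objects are nonzero.
\item[(iii)] $\rho(y)=\rho(x)+1$ whenever $y$ covers $x$ for $\preceq$.
\end{itemize}
For example, $M(y)=E_y$ and $\delta(y)=\rho(y)=|y|$ is the \emph{standard model} of $\le$.

\begin{thm}\label{general}
Let $\varphi:\Sigma\to\Gamma$ be a bijection, and write $x\preceq y$ for $\varphi x\le\varphi y$. Then $\varphi=\varphi_\Omega$ for some Auslander dualizing complex $\Omega$ if and only if $\preceq$ has a model. In this case $\Omega$ is unique up to isomorphism and shift, and there is a model with
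\begin{equation}\label{supp}
M(y)_z\ne0\Longrightarrow z\preceq y,\qquad M(y)^!_z\ne0\Longrightarrow z\succeq y .
\end{equation}
\end{thm}

\begin{proof}
Suppose $\varphi=\varphi_\Omega$. Put $\rho(y)=|\varphi y|$ and $M(y)=D(S_{\varphi y}[\rho(y)])=D\Do_\Gamma(E_{\varphi y}[-1])$. These objects are the images of the indecomposable injectives under an equivalence. By Lemma~\ref{bij} they form a model. If $Z$ is an order ideal for $\preceq$, the objects $DS_z$ with $z\in Z$ generate the subcategory of complexes supported on $\varphi Z$. So $D$ exchanges the complexes supported on $Z$ with those supported on $\varphi Z$. This gives the first part of \eqref{supp}. The second holds because $M(y)^!_z$ is a shift of $(DS_z)^!_{\varphi y}$.

\emph{Uniqueness.} Let $\Omega_1$ and $\Omega_2$ both induce $\varphi$, and put $G=D_1D_2$ on $D^b(\Gamma)$. Then $GS_{\varphi y}$ is supported on $\{x\le\varphi y\}$. For $z\prec y$, \eqref{supp} gives $\RHom(M_1(z),M_2(y))=0$, that is, $\RHom(GS_{\varphi y},S_{\varphi z})=0$. So $\varphi y$ is the only minimal cell of the support, and $GS_{\varphi y}$ is a shift of $S_{\varphi y}$. Since $\RHom(S_\es,S_x)$ has total dimension one for each $x\in\Gamma$, all these shifts agree. We may take them to be zero.

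Now $G=T\otimes^{\mathbf L}-$ with $T=\RHom_{R_\Sigma}(\Omega_2,\Omega_1)$, and $G$ fixes all simple modules. Hence $T$ is the bimodule $R_\Gamma$ twisted by an automorphism fixing the standard idempotents. This automorphism multiplies the basis element of each pair $y\ge x$ by a scalar $\lambda_{y,x}$, and $\lambda_{y,x}=\lambda_{y,\es}/\lambda_{x,\es}$. So it is inner, $T\cong R_\Gamma$, and $\Omega_2\cong\RHom_{R_\Gamma}(T,\Omega_1)\cong\Omega_1$.

\emph{Existence.} Take a model, and put $L(y)=M(y)[\rho(y)]$. By (i) the $M(y)$ generate $D^b(\Sigma)$. Normalize the morphisms in (ii) by their composites with fixed nonzero maps to $M(\varphi^{-1}\es)$. We see that $\bigoplus M(y)$ is a tilting complex with the same endomorphism algebra as $\bigoplus E_{\varphi y}$. By Rickard's theorem \cite{R}, a tilting complex is the image of the free module under an equivalence given by a complex of bimodules. Composing with the inverse Nakayama functor, we get an equivalence $Y\otimes^{\mathbf L}_{R_\Gamma}-$ sending $E_{\varphi y}$ to $M(y)$. Then $\Omega:=Y\otimes^{\mathbf L}_{R_\Gamma}\wc_\Gamma[1]$ is a dualizing complex with $DS_{\varphi y}\cong L(y)$.

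Set $\delta(\varphi y):=\delta(y)$. The Auslander condition follows from \eqref{aus} by passing to composition factors, so it suffices to check \eqref{aus} for this $\delta$. It holds for $DS_{\varphi y}=L(y)$. Over $R_\Sigma$, the complex $\Omega=DR_\Gamma$ is an iterated extension of the $L(x)$. Hence $DS_y=\Omega^!_y$ lies in degrees $\ge-\delta(y)$. Finally, $S_y$ is an iterated extension of $L(y)[-\delta(y)]$ and objects $S_z[-m]$ with $z<y$ and $m\ge1$. So $DS_y$ is an iterated extension of $S_{\varphi y}[\delta(y)]$ and objects $(DS_z)[m]$. The upper bound in \eqref{aus} follows by induction on $y$.
\end{proof}

If $\es$ is the least element for $\preceq$, the \emph{reversal} $\preceq^*$ is the order which keeps $\es$ least and is opposite to $\preceq$ on the nonempty cells. A model of such an order is \emph{normalized} if $\delta(\es)=\rho(\es)=0$. The mutation used for (3) below is close to Ladkani's generalized reflections \cite{L}.

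\begin{lem}\label{ops}
(1) Models on $\Sigma_1$ and $\Sigma_2$ give a model of the product order on the join $\Sigma_1*\Sigma_2$, with $\delta$ and $\rho$ additive. A model restricts to any subcomplex which is an ideal for $\preceq$.

(2) If an order has a model, so does the opposite order.

(3) Suppose $\preceq$ has a normalized model with $\rho=n$ on all $\preceq$-maximal cells. Then $\preceq^*$ has a normalized model with $\rho^*(z)=n+1-\rho(z)$ and $\delta^*(z)=|z|+n-\delta(z)$ for $z\ne\es$.

(4) Let $\Sigma$ have a largest cell $t$, of dimension $n$. Suppose an order on $\Sigma\sm\{t\}$ has a normalized model with $\delta\le n$, and with $\rho=n$ on its maximal elements. Then the order obtained by putting $t$ on top has a normalized model extending it, with $\delta(t)=n+1$.
\end{lem}

\begin{proof}
(1) Take external tensor products. For a subcomplex, extension by zero preserves injectives, so it is fully faithful on derived categories.

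(2) By \eqref{swap} we may take $\Do M(y)$, $\dim-\delta$ and $-\rho$.

(3) We have $M(\es)=S_\es=E_\es$. Let $y\ne\es$. By (ii), $M(y)^!_\es=0$ and $M(y)_\es=k$, and nonzero morphisms in the model are isomorphisms on stalks at $\es$. Thus $N(y):=\Do M(y)$ has zero stalk at $\es$. Let $M^*(y)$ be the cone of $N(y)^!_\es\otimes S_\es\to N(y)$, and let $M^*(\es)=S_\es$. Mutation through the exceptional object $S_\es$ is an equivalence from the complexes with zero stalk at $\es$ to those with zero costalk there. It does not change the other stalks and costalks. Moreover $M^*(y)_\es\cong M(y)_\es^\vee$ naturally. These facts give (ii). Condition (i) follows from (2) at nonempty cells, and from $\rho^*(y)\ge1$ at $\es$. Condition (iii) is clear.

(4) Take $M(t)=E_t=P_\es$ and $\rho(t)=n+1$. Its costalks below $t$ vanish. For $y\ne t$ we have $\RHom(M(t),M(y))=M(y)_\es=k$ and $\RHom(M(y),M(t))=M(y)_t^\vee=0$. Composites are checked on the stalk at $\es$.
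\end{proof}

\begin{exmp}\label{basic}
(1) Let $\Sigma$ be a closed combinatorial manifold. The reversal of $\le$ is the order of the dual cell complex $\Gamma$. So Poincar\'e duality gives an Auslander dualizing complex over $R_\Sigma\otimes_kR_\Gamma$.

(2) Let $\Sigma$ be any cell complex with a largest cell $t$ of positive dimension. Apply (3), (4) and (2), in this order, to the standard model on its boundary. We find that the transposition of $\es$ and $t$ comes from an Auslander dualizing complex over $R_\Sigma\otimes_kR_\Sigma$.
\end{exmp}

\section{Monotone Boolean functions}
From now on, $\Sigma\subset2^V$ is a simplicial complex with vertex set $V$. The subcomplex induced on $W\subset V$ is $\Sigma_W$. For a second order $\preceq$ on $\Sigma$, consider the matrices $Z(x,y)=[x\subset y]$ and $Z'(x,y)=[x\preceq y]$. We say that $\preceq$ is \emph{admissible} if it makes $\Sigma$ a spherical meet-semilattice, and there are integer matrices $\alpha,\beta$ such that:
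\begin{itemize}
\item[(A1)] $\alpha(z,y)=0$ unless $z\subset y$ and $z\preceq y$; $\beta(z,y)=0$ unless $z\subset y$ and $z\succeq y$; and $\alpha(y,y)=\beta(y,y)=\pm1$.
\item[(A2)] $\alpha=Z\beta$ and $Z'=\beta^{\mathsf T}\alpha$.
\end{itemize}
If $\Gamma$ is a meet-semilattice, the order defined by $\varphi_\Omega$ is admissible. Indeed, let $\alpha(z,y)$ and $\beta(z,y)$ be the Euler characteristics of $M(y)_z$ and $M(y)^!_z$. Then (A1) follows from (i) and \eqref{supp}, and (A2) from \eqref{tri} and (ii). (Matrix factorizations also detect the grade bijection of an acyclic Auslander regular algebra; see \cite{KKM}.)

Fix an admissible order. We write $\inf$ and $\sup$ for its meets and joins; joins of sets with an upper bound exist. We may assume $\alpha(\es,\es)=1$, so that $\alpha(\es,y)=[\es\preceq y]$ and $\beta(\es,y)=[y\preceq\es]$. The matrices $\alpha^{-1},\beta^{-1}$ also satisfy (A1). Conditions (A1) and (A2) pass to subcomplexes. They also hold for the opposite order, with the matrices $(-1)^{|z|}\beta(z,y)$ and $(-1)^{|z|}\alpha(z,y)$.

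\begin{lem}\label{between}
(1) If $x\subset y$, there are faces $w,w'$ between $x$ and $y$ for inclusion, with $w\preceq x,y$ and $x,y\preceq w'$.

(2) If $x\preceq y$, then $x\preceq w\preceq y$ for some $w\subset x\cap y$, and $x\cup y$ is a face.
\end{lem}

\begin{proof}
For (1), the $(x,y)$ entries of $Z^{-1}=\beta\alpha^{-1}$ and $Z=\alpha\beta^{-1}$ are nonzero. For (2), so are those of $Z'=\beta^{\mathsf T}\alpha$ and $Z'^{-1}=\alpha^{-1}(\beta^{-1})^{\mathsf T}$. In each product choose a nonzero term and apply (A1).
\end{proof}

For $W\subset V$ put
\begin{equation}\label{g}
g_y(W):=\sum_{z\subset W}(-1)^{|z|}\alpha(z,y)=\sum_{x\cap W=\es}\beta(x,y).
\end{equation}
The two sums agree because $\alpha=Z\beta$. Regard the vertices as $0/1$ variables. Then $g_y$ is a multilinear polynomial in the variables of $y$, and their product has coefficient $\pm1$. From (A2) we also get
\begin{gather}
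[y\preceq y']=\sum_z(-1)^{|z|}\alpha(z,y)\,g_{y'}(z),\label{pair}\\
\beta(x,y)=\sum_{z\subset x}\alpha^{-1}(z,x)[y\preceq z],\qquad
\alpha(x,y)=\sum_{z\subset x}\beta^{-1}(z,x)[z\preceq y].\label{rows}
\end{gather}

Let $f:2^V\to\{0,1\}$ be monotone. Its \emph{minterms} are the minimal sets $B$ with $f(B)=1$. Its \emph{maxterms} are the minimal sets $T$ with $f(V\sm T)=0$. Its \emph{support} is the set of variables on which it depends, which is the union of its minterms. We write $fg$ for conjunction and $f\vee g$ for disjunction. The conjunction and the disjunction of the variables in $x$ are $\bigwedge x$ and $\bigvee x$.

Suppose that $\es$ is the least element for $\preceq$. For a nonempty face $y$, let $f_y(W)=1$ if $W$ contains a nonempty face $z\preceq y$, and $f_y(W)=0$ otherwise. Put
$$\cB:=\{y\ne\es\mid f_y=\textstyle\bigwedge y\},\qquad\cT:=\{y\ne\es\mid f_y=\textstyle\bigvee y\}.$$

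\begin{prop}\label{fun}
Assume that $\es$ is the least element. For nonempty faces the following hold.

(1) $f_y=1-g_y$. Moreover $f_y(V\sm W)=0$ if and only if $W$ contains a face $x\succeq y$.

(2) The support of $f_y$ is $y$, and $y\preceq y'$ if and only if $f_y\le f_{y'}$.

(3) A nonconstant monotone function is one of the $f_y$ if and only if its minterms lie in $\cB$ and its maxterms lie in $\cT$.

(4) For $W\subset V$, the indicator function of $\{y\mid y\preceq x\text{ for some }x\subset W\}$ is a linear combination of the functions $y\mapsto[y\preceq z]$ with $z\subset W$. The same is true for $\succeq$. Here $x,y,z$ range over nonempty faces.
\end{prop}

\begin{proof}
(1) Consider the statements ``$W$ contains a nonempty $z\preceq y$'' and ``$V\sm W$ contains an $x\succeq y$''. They are not both true, since comparable nonempty faces intersect by Lemma~\ref{between}(2). By \eqref{g}, $g_y(W)=1$ if the first fails, and $g_y(W)=0$ if the second fails. So exactly one holds, and (1) follows.

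(2) The support is given by (1), and $y\preceq y'$ clearly implies $f_y\le f_{y'}$. Suppose $f_y\le f_{y'}$. If $z\ne\es$ and $\alpha(z,y)\ne0$, then $f_y(z)=1$, so $g_{y'}(z)=0$. Only $z=\es$ contributes to \eqref{pair}, and it contributes $1$.

(3) A minterm $B$ of $f_y$ contains a nonempty $z\preceq y$. By minimality $z=B$, and $f_B\le f_y$ vanishes on the proper subsets of $B$. So $B\in\cB$. Maxterms are treated in the same way, using (1). Conversely, let $f$ satisfy the condition, and let $y$ be the $\inf$ of its maxterms. Each minterm meets each maxterm, so each minterm is $\preceq y$ by (2). Hence $y\ne\es$ and $f\le f_y\le f$.

(4) By (1), the two indicator functions are $\sum_{x\subset W}\beta(x,y)$ and $-\sum_{\es\ne x\subset W}(-1)^{|x|}\alpha(x,y)$. Substitute \eqref{rows}. The terms with $z=\es$ vanish.
\end{proof}

The general case reduces to the one just considered.

\begin{prop}\label{split}
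For any admissible order there is a partition $V=V_+\sqcup V_-$ with $\Sigma=\Sigma_{V_+}*\Sigma_{V_-}$ such that $\preceq$ is a product order. Its first factor, and the opposite of its second factor, are admissible with least element $\es$.
\end{prop}

\begin{proof}
Let $\Sigma^+=\{y\succeq\es\}$ and $\Sigma^-=\{y\preceq\es\}$, and let $V_\pm$ be the set of vertices in $\Sigma^\pm$. By Lemma~\ref{between}(1), $V=V_+\sqcup V_-$. By Lemma~\ref{between}(2),
\begin{equation}\label{disj}
\alpha(z,y)\ne0,\ \ \beta(x,y)\ne0,\ \ z\cap x=\es\quad\Longrightarrow\quad z\in\Sigma^-,\ \ x\in\Sigma^+.
\end{equation}
We show by induction on $|y|$ that $y\in\Sigma^\pm$ if and only if $y\subset V_\pm$. Let $|y|\ge2$. By symmetry it suffices to treat the sign $+$.

Suppose $y\subset V_+$ but $y\notin\Sigma^+$. Let $z$ be minimal with $\alpha(z,y)\ne0$. Then $z\ne\es$ and $g_y(z)\ne0$, so $z\in\Sigma^-$ by \eqref{g} and \eqref{disj}. By induction $z=y$. For $v\in y$ we now have $y\preceq\es\prec v$. But \eqref{pair} gives $[y\preceq v]=\pm g_v(y)=\pm\beta(\es,v)=0$, a contradiction.

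Suppose $y\in\Sigma^+$ contains a vertex $v\in V_-$. A proper face $x$ of $y$ with $\beta(x,y)\ne0$ lies in $\Sigma^+$, so it avoids $v$. Hence $\alpha(v,y)=\beta(y,y)=\pm1$. Now (A2) gives $1=[v\preceq y]=1\pm1$, again a contradiction.

So $\Sigma^\pm=\Sigma_{V_\pm}$, and $\Sigma$ is their join by Lemma~\ref{between}(2). The order on $\Sigma^+$ and the opposite order on the interval $\Sigma^-$ are admissible.

For any face $y$ put $y^+=\sup(y,\es)$, which exists by Lemma~\ref{between}(1), and $y^-=\inf(y,\es)$. By \eqref{rows}, $\beta(x,y)=\beta(x,y^+)$ for $x\in\Sigma^+$, and $\alpha(z,y)=\alpha(z,y^-)$ for $z\in\Sigma^-$. Now use \eqref{g} and \eqref{disj}. If $g_y(W)\ne0$, then $g_y(W)=g_{y^+}(W)$. If $g_{y^+}(W)\ne0$, then $g_y(W)=g_{y^-}(W)$. Since $g_{y^+}$ takes only the values $0$ and $1$, we get $g_y=g_{y^+}g_{y^-}$. Comparing coefficients shows that $y^\pm=y\cap V_\pm$ and that $\alpha$ is the tensor product of its restrictions to $\Sigma^\pm$. By (A2), the same is true of $\beta$ and $Z'$.
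\end{proof}

\section{A decomposition theorem}
In this section $\preceq$ is admissible with least element $\es$. We use only Proposition~\ref{fun}, Lemma~\ref{between} for nonempty faces, and the existence of $\inf$ and $\sup$ of bounded sets of nonempty faces. These facts are preserved when $\preceq$ is replaced by $\preceq^*$ and $f_y(W)$ by $1-f_y(V\sm W)$, which exchanges $\cB$ and $\cT$. So every statement below has a dual.

The members of $\cB\cap\cT$ are the vertices. An edge lies in $\cB$ or in $\cT$, and we call it \emph{negative} or \emph{positive} accordingly. For $W\subset V$, let $\cB_W$ and $\cT_W$ be the hypergraphs on $W$ formed by the members of $\cB$ and of $\cT$ which are \emph{proper} subsets of $W$.

\begin{thm}\label{dec}
If $|W|\ge2$, then $\cB_W$ or $\cT_W$ is disconnected.
\end{thm}

The statement is modelled on the theories of cographs and of read-once functions \cite{Se,Gu}. The second half of the proof of Lemma~\ref{graph} is a standard argument from this area (cf. \cite{Ga,Se}). The main difficulty is that a member of $\cB$ may contain positive edges.

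\begin{lem}\label{prod}
Let $\Delta\subset\Sigma$ be a subcomplex. Suppose its vertices are divided into parts $W_i$ so that each member of $\cB\cap\Delta$ lies in one part. For $\es\ne y\in\Delta$ put $y_i=y\cap W_i$. Then $f_y=\bigvee_{y_i\ne\es}f_{y_i}$. In particular, $\preceq$ is the componentwise order on $\Delta$.
\end{lem}

\begin{proof}
Let $y_i\ne\es$, and choose $w$ with $y_i\subset w\subset y$ and $w\preceq y_i,y$. Each minterm of $f_w$ meets $y_i$, so it lies in $W_i$. Hence $w=y_i$ and $y_i\preceq y$. In particular $y\in\cT$ if all nonempty $y_i$ are in $\cT$. It follows that, for any $y$, the maxterms of $\bigvee f_{y_i}$ lie in $\cT$. Its minterms lie in $\cB$ and its support is $y$, so it equals $f_y$.
\end{proof}

\begin{lem}\label{graph}
On any set $Y$ of at least two vertices, the graph of negative edges or the graph of positive edges is disconnected.
\end{lem}

\begin{proof}
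We first show that there are no vertices $a,b,c,d$ with $ab,bc,cd$ negative and $ac,ad,bd$ positive. Otherwise $m=\sup(ab,cd)$ is below the three positive edges, so $ab\vee cd\le f_m\le ab\vee cd\vee ad$. Thus, for some monotone function $h$ of the other variables,
\begin{align*}
f_m=ab\vee cd\vee adh&=(a\vee c)(a\vee d)(b\vee d)(b\vee c\vee h),\\
f_m\vee bc&=(a\vee c)(b\vee d)(b\vee c\vee h).
\end{align*}
The second function has the minterms of $f_m$ together with $bc$, and its maxterms are among those of $f_m$. It has support $m$ and differs from $f_m$. This contradicts Proposition~\ref{fun}(2) and (3).

A negative and a positive edge with a common vertex are comparable, so they span a triangle. Let $Y$ be a minimal counterexample. Then $|Y|\ge3$. Pick $c\in Y$. By duality, assume that the negative graph on $Y\sm c$ is disconnected. Each of its components contains a negative neighbour of $c$, and one of them also contains a positive neighbour. In the latter we find a negative edge $ab$ with $ac$ positive and $bc$ not positive. Then $bc$ is a negative edge. Let $d$ be a negative neighbour of $c$ in another component. Then $ad$, and hence $bd$, are edges, necessarily positive. This is the excluded configuration.
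\end{proof}

A \emph{$\cB$-block} is a set $x\in\cB$ with $|x|\ge3$ and $\cB_x$ disconnected. Its \emph{components} are those of $\cB_x$. Edges between different components are positive, so the positive graph on $x$ is connected. We define \emph{$\cT$-blocks} dually, and a \emph{block} is either of these.

We prove Theorem~\ref{dec} by induction on $|W|$. In the next two lemmas, \emph{we assume it for all proper subsets of $W$}. Once the theorem is proved, they apply to all blocks.

\begin{lem}\label{block}
Let $x\subset W$ be a $\cB$-block.

(1) Each component of $x$ is a vertex or a $\cT$-block. Under $\preceq$, the nonempty proper faces of $x$ form the proper part of a Boolean lattice of rank $|x|$.

(2) If $B\in\cB$ meets $x$, then $B\cap x\in\cB$. Hence $B\supset x$ as soon as $B$ meets two components of $x$ or contains all but one vertex of $x$.

(3) For a vertex $b\notin x$, the pairs $bv$ with $v\in x$ are all positive edges, all negative edges, or all nonfaces.
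\end{lem}

\begin{proof}
(1) Let $x_i$ be the components. Lemma~\ref{prod} applies to the boundary of $x$. If some $x_i$ is not in $\cT$, the maxterms of $\bigvee f_{x_i}$ are proper faces of $x$, so they lie in $\cT$. Then $f_x=\bigvee f_{x_i}$, contrary to $x\in\cB$. So all $x_i$ are in $\cT$. If $|x_i|\ge2$, then $x_i\notin\cB$, so $\cB_{x_i}$ is connected. Thus $|x_i|\ge3$ and $\cT_{x_i}$ is disconnected, that is, $x_i$ is a $\cT$-block. By induction on $|x|$ and duality, $(2^{x_i},\preceq)$ is Boolean with top $x_i$. Now apply Lemma~\ref{prod}.

(2) By (1), the nonempty faces of $x$ form a Boolean lattice with its top removed, and $x$ is its bottom. Let $T_1,\dots,T_r$ be its maximal elements. For $\es\ne S\subset\{1,\dots,r\}$ let $t_S=\inf_{i\in S}T_i$, taken in $\Sigma$. This is above the corresponding meet in the Boolean lattice, so $t_S\preceq T_j$ only if $j\in S$. Hence the $t_S$ are distinct. The first indicator function of Proposition~\ref{fun}(4), for the set $x$, is $\sum_S(-1)^{|S|-1}[y\preceq t_S]$. The functions $[y\preceq z]$ are linearly independent, so all $t_S$ are subsets of $x$. Thus the nonempty faces of $x$ are closed under $\inf$.

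Let $z\subset x$ be the $\inf$ of the vertices of $B\cap x$. Then $f_z\le\bigwedge(B\cap x)$. Also $B\preceq z$, so $f_z(B\cap x)=f_z(B)=1$. Hence $f_z=\bigwedge(B\cap x)$ and $B\cap x\in\cB$. The last assertion follows, since a component with more than one vertex is not in $\cB$.

(3) Otherwise there are $a,d$ in different components such that $ab$ and $bd$ are of different types. If one of them is positive, it is comparable with $x$. If one is negative, it is comparable with $ad$. In either case both are edges, by Lemma~\ref{between}(2). Say $ab$ is negative and $bd$ is positive.

For $m=\sup(ab,x)$ we have $f_m\le a(b\vee d)$. By (2), each minterm of $f_m$ contains $ab$ or $x$. So $f_m=ab\vee\bigwedge x$. Its maxterms $bv$, for $v\in x\sm a$, are therefore positive edges. They are upper bounds of $b$ and $x$, so $m'=\sup(b,x)$ satisfies $f_{m'}\le b\vee\bigwedge(x\sm a)$. By (2), $f_{m'}=b\vee\bigwedge x$. Now $f_m$ and $f_{m'}$ are different functions with the same support, which is impossible.
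\end{proof}

\begin{lem}\label{laminar}
Two blocks contained in $W$ are nested or disjoint.
\end{lem}

\begin{proof}
Suppose $x,x'$ are neither. Put $X=x\sm x'$ and $X'=x'\sm x$. By duality, let $x$ be a $\cB$-block. By Lemma~\ref{block}(3), all pairs joining two of the sets $X$, $x\cap x'$, $X'$ have the same type. They are positive, because the positive graph on $x$ is connected. Hence $x'$ is a $\cB$-block too. The negative graph on each component of $x$ is connected, so $X$ and $x\cap x'$ are unions of components. By Lemma~\ref{prod} they lie in $\cT$. But $x\cap x'\in\cB$ by Lemma~\ref{block}(2). So \emph{two such blocks share exactly one vertex}.

The maxterms of $\bigwedge x\vee\bigwedge x'$ are this vertex and the edges from $X$ to $X'$. Hence $x\cup x'$ is a face, and this is its function. Let $d\in X'$. Suppose some member of $\cB$ inside $X\cup d$ contains $d$ and meets $X$. A minimal one is not an edge, so it is a block. It shares at least two vertices with $x$ and is not nested with $x$, which we have just excluded. So $X\cup d\in\cT$ by Lemma~\ref{prod}.

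The faces $X\cup d$ are upper bounds of $X$ and $x'$. Thus $m=\sup(X,x')$ satisfies $f_m\le\bigvee X\vee\bigwedge X'$. By Lemma~\ref{block}(2), $f_m=\bigvee X\vee\bigwedge x'$. This is a second function with support $x\cup x'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
By Lemma~\ref{laminar}, $W$ is partitioned into the maximal blocks among its proper subsets and the remaining vertices. There are at least two parts. By Lemma~\ref{block}(3), all pairs joining two given parts have the same type. Apply Lemma~\ref{graph} to a set of representatives. Up to duality, we get $W=W_1\sqcup W_2$, where $W_1,W_2$ are nonempty unions of parts with no negative edge between them. A minimal member of $\cB_W$ meeting both would be a negative edge or a block. Neither is possible.
\end{proof}

\begin{lem}\label{ideal}
(1) Let $|I|\ge2$, let $\cB_I$ be connected, and let $J$ be a component of $\cT_I$. There is $p\in I\sm J$ such that $pv$ is a negative edge for every $v\in J$.

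(2) Let $I\subset V$ be connected by the members of $\cB$ contained in it. Let $\Delta\ne\{\es\}$ be a subcomplex of $\Sigma_I$ which is an ideal of $(\Sigma_I,\preceq)$. Then $\Delta$ contains every face of $\Sigma_I$, except possibly $I$ when $I$ is a $\cT$-block.
\end{lem}

\begin{proof}
(1) By Theorem~\ref{dec}, $J\ne I$. So some member of $\cB_I$ contains an edge $pv$ with $v\in J$ and $p\notin J$. Every edge from $J$ to $I\sm J$ is negative. If $v\in T\in\cT_I$, then $pv\preceq T$, so $T\cup p$ is a face. The claim now spreads over the connected set $J$.

(2) With a vertex $v$, $\Delta$ contains every $B\in\cB$ with $v\in B\subset I$. So it contains all members of $\cB$ inside $I$. We may therefore assume $I\notin\cB$, so that $\cB_I$ is connected. Let $y$ be a minimal face of $\Sigma_I$ outside $\Delta$. The maxterms of $f_y$ are $\succeq y$, so they are outside $\Delta$. Hence $y\in\cT$. If $y=I$, it is a $\cT$-block. Otherwise $y$ lies in a component of $\cT_I$. Take $p$ as in (1). By Proposition~\ref{fun}(3), $y\cup p$ is a face with function $p\bigvee y$. Then $y\cup p\preceq p$, so $y\cup p\in\Delta$, a contradiction.
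\end{proof}

\section{The classification}
For $I\subset V$ put $K_I:=\{x\in\Sigma\mid x\subsetneq I\}$. This is $\Sigma_I$ if $I$ is not a face, and the boundary of $I$ if it is. We call $I$ \emph{reversible} if
\begin{itemize}
\item[(R1)] $K_I$ is a connected closed homology manifold of dimension $\ge1$;
\item[(R2)] for each $y\subset V\sm I$, the set $x\cup y$ is a face either for all nonempty $x\in K_I$ or for none.
\end{itemize}
If $I$ is reversible, then a proper subset of $I$ is reversible in $\Sigma$ if and only if it is reversible in $K_I$.

Let $\cL$ be a \emph{laminar} family of reversible sets, that is, any two members are nested or disjoint. We define an order $\preceq_\cL$ on $\Sigma$, with least element $\es$, by recursion. For $|V|\le1$ it is inclusion. For $|V|\ge2$ there are two cases.
\begin{itemize}
\item[(a)] If $V\notin\cL$, divide $V$ into \emph{parts} $J_1,\dots,J_m$, namely the maximal members of $\cL$ and the remaining vertices. Order $\Sigma_{J_i}$ using the members of $\cL$ inside $J_i$, and order $\Sigma\subset\prod\Sigma_{J_i}$ componentwise.
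\item[(b)] If $V\in\cL$, take the reversal of the order $\preceq_{\cL\sm\{V\}}$ on $K_V$. If $V$ is a face, put it on top.
\end{itemize}
A \emph{datum} is a pair $(\cL,C)$, where $C\subset V$ satisfies $\Sigma=\Sigma_{V\sm C}*2^C$, and each member of $\cL$ is contained in $C$ or disjoint from it. Its order is
$$x\preceq_{\cL,C}y\iff x\sm C\preceq_\cL y\sm C\ \text{ and }\ x\cap C\succeq_\cL y\cap C .$$
The trivial datum $(\es,\es)$ gives inclusion.

\begin{lem}\label{top}
(1) In case (a), $\Sigma$ is a union of joins $\Delta_1*\dots*\Delta_m$ in which each $\Delta_i$ is $\{\es\}$, $K_{J_i}$ or $\Sigma_{J_i}$. In particular it is an ideal of the product order.

(2) The order complex of $(\Sigma\sm\{\es\},\preceq_\cL)$ is homeomorphic to $\Sigma$.

(3) Different data give different orders.
\end{lem}

\begin{proof}
(1) Use (R2) to change the components of a face one at a time.

(2) We follow the recursion. Reversal does not change the order complex. Putting $V$ on top forms a cone on both sides, so the homeomorphism can be chosen to respect $K_V$. In case (a), join the homeomorphisms for the parts and use (1).

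(3) The least element is $C$, so it suffices to recover $\cL$ from $\preceq_\cL$. Consider the graph of the edges which are below their vertices. If $V\in\cL$, it contains all edges of $K_V$ joining different parts for $\cL\sm\{V\}$. It is then connected, by (R1) and (R2). So if $V\notin\cL$, its components are the parts. Now use induction.
\end{proof}

\begin{prop}\label{nec}
Every admissible order is the order of a datum.
\end{prop}

\begin{proof}
First let $\es$ be the least element. We prove by induction on $|V|$ that the order is some $\preceq_\cL$, and that $V\in\cL$ if $|V|\ge2$ and $\cB$ is connected. Let $|V|\ge2$.

\emph{Case 1: $\cB$ is disconnected.} By Lemma~\ref{prod}, the order is componentwise with respect to the components $I$ of $\cB$. Each $\Sigma_I$ is an ideal, so its order is admissible, with the same functions, and the induction hypothesis applies. It remains to prove (R2) for $I$. For a face $y\subset V\sm I$, the subcomplex $\{x\subset I\mid x\cup y\in\Sigma\}$ is an ideal. Indeed, $x'\preceq x\preceq x\cup y$ implies $x'\cup y\in\Sigma$ by Lemma~\ref{between}(2). So Lemma~\ref{ideal}(2) gives (R2).

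\emph{Case 2: $\cB$ is connected.} If $V\in\cB$, it is the only atom, and some open interval is a single point. This is excluded. So $\cB_V$ is connected, and $\cT_V$ has components $J_1,\dots,J_m$ with $m\ge2$. If $V\in\cT$, it is the top element, and we put $K=\Sigma\sm\{V\}$. Otherwise put $K=\Sigma$. We claim that $\preceq^*$ is admissible on $K$.

It is a meet-semilattice, since $\preceq$ has joins of bounded sets. For (A1) and (A2), keep the rows $z=\es$ of $\alpha$ and $\beta$. In the other rows take $-(-1)^{|z|}\beta(z,y)$ and $-(-1)^{|z|}\alpha(z,y)$, respectively. The conditions follow from those for the opposite order, using $\alpha(\es,y)=1$ and $\beta(\es,y)=0$ for $y\ne\es$.

It remains to show that the lower intervals $[\es,y]^*$ are spherical. If $V\in\cT$, then $V$ is a block, and this is the dual of Lemma~\ref{block}(1). Let $V\notin\cT$. By the dual of Lemma~\ref{prod}, $\preceq^*$ is componentwise with respect to the $J_i$. By Lemma~\ref{between}(2), lowering one component of a face gives a face, so $[\es,y]^*=\prod[\es,y\cap J_i]^*$. Thus we may assume $y\subset J=J_i$. Take $p$ as in Lemma~\ref{ideal}(1), and apply the dual of Lemma~\ref{ideal}(2) to the $\preceq^*$-ideal $\{x\subset J\mid x\cup p\in\Sigma\}$. There are two possibilities. If $y=J$ is a $\cB$-block, then $[\es,y]^*$ is Boolean by Lemma~\ref{block}(1). Otherwise $y\cup p$ is a face, and $[\es,y]^*\cong[p,y\cup p]^*$ is opposite to an interval of $\preceq$. The claim follows.

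By Proposition~\ref{fun}(1), the functions of $\preceq^*$ are dual to those of $\preceq$. So its family $\cB$ is $\cT_V$, and Case~1 shows that $\preceq^*$ is $\preceq_{\cL'}$ for a laminar family $\cL'$ on $K$ with $V\notin\cL'$. Both $\preceq$ and $\preceq^*$ are spherical, so the order complex of $K\sm\{\es\}$ is a closed homology manifold. By Lemma~\ref{top}(2), so is $K$. It is connected and has more than one vertex. In particular it is not a simplex, so $K=K_V$. Hence $V$ is reversible, and the order is that of $\cL'\cup\{V\}$.

For a general admissible order, apply this to the two factors in Proposition~\ref{split}. The opposite order on $\Sigma_{V_-}$ has a greatest element. Its function is $\ge v$ for all $v\in V_-$, so this element is $V_-$. Thus $V_-$ is a face, and we take $C=V_-$.
\end{proof}

\begin{thm}\label{main}
Let $\Sigma$ be a finite simplicial complex, and let $\Gamma$ be a finite regular cell complex which is a meet-semilattice. Up to isomorphism and shift, the Auslander dualizing complexes $\Omega$ over $R_\Sigma\otimes_kR_\Gamma$ correspond bijectively to the triples $(\cL,C,\varphi)$, where $(\cL,C)$ is a datum on $\Sigma$ and $\varphi:(\Sigma,\preceq_{\cL,C})\to\Gamma$ is an isomorphism of posets. The correspondence is given by $\varphi=\varphi_\Omega$.
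\end{thm}

\begin{proof}
By Theorem~\ref{general}, Proposition~\ref{nec} and Lemma~\ref{top}(3), it remains to give a model of each $\preceq_{\cL,C}$. By Lemma~\ref{ops}(1) and (2), it is enough to treat $\preceq_\cL$. Following the recursion, we construct a normalized model which, when $\Sigma=2^V$, also satisfies
\begin{equation}\label{bound}
|z|\le\delta(z)<|V|=\delta(V)\qquad\text{for all }z\ne V .
\end{equation}
For $|V|\le1$, take the standard model. In case (a), use Lemmas~\ref{ops}(1) and \ref{top}(1). This preserves \eqref{bound}.

In case (b), put $n=\dim K_V+1$. By Lemma~\ref{top}(2), the order complex of $K_V\sm\{\es\}$ for $\preceq_{\cL\sm\{V\}}$ is pure of dimension $n-1$. So Lemma~\ref{ops}(3) applies. If $V$ is a face, then $n=|V|-1$, and we start from the restriction to $K_V$ of the model of $\preceq_{\cL\sm\{V\}}$ on $2^V$. It satisfies $|z|\le\delta(z)\le n$, so $|z|\le\delta^*(z)\le n$ as well. Lemma~\ref{ops}(4) now gives a model satisfying \eqref{bound}.
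\end{proof}

\section{Dualities of $D^b(\Sigma)$ with itself}
Call a reversible set $I$ \emph{self-dual} if $K_I$ is a cycle or the boundary of a simplex. This notion does not depend on $k$.

\begin{prop}\label{simp}
If all members of $\cL$ are self-dual, then $(\Sigma,\preceq_{\cL,C})\cong(\Sigma,\subset)$. Otherwise $(\Sigma,\preceq_{\cL,C})$ is not the poset of a simplicial complex.
\end{prop}

\begin{proof}
Cycles and boundaries of simplices are isomorphic to their reversals, and $2^C$ is isomorphic to its opposite. So the first assertion follows from the recursion and Lemma~\ref{top}(1).

For $I\in\cL$, order $K_I$ using the members of $\cL$ inside $I$. If $I$ is maximal, this poset or its opposite is convex in $(\Sigma,\preceq_{\cL,C})$. It therefore suffices to show that, if the intervals of $K_I$ are Boolean, all members of $\cL$ inside $I$ are self-dual. We use induction on $|I|$.

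Let $J$ be a maximal member properly contained in $I$. By (R1) and (R2), there is $p\in I\sm J$ with $x\cup p\in K_I$ for all $x\in K_J$. These faces form a convex subset of $K_I$ opposite to $K_J$. So all members properly contained in $I$ are self-dual. By the first assertion, our order on $K_I$ is isomorphic to the reversal of inclusion. Its lower intervals are Boolean, so each vertex link of $K_I$ is the boundary of a $d$-simplex, where $d=\dim K_I$. If $d=1$, then $K_I$ is a cycle. If $d\ge2$, the neighbours of each vertex are pairwise adjacent. Then the connected complex $K_I$ has $d+2$ vertices and is the boundary of a simplex.
\end{proof}

Together with Theorem~\ref{main}, this gives the following.

\begin{cor}\label{self}
Let $\Sigma$ be a finite simplicial complex and $R=R_\Sigma$.

(1) If $\Gamma$ is a simplicial complex and there is an Auslander dualizing complex over $R\otimes_kR_\Gamma$, then $\Gamma\cong\Sigma$.

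(2) The group $\Aut\Sigma$ acts freely, by twisting the second factor, on the Auslander dualizing complexes over $R\otimes_kR$ taken up to isomorphism and shift. The orbits correspond bijectively to the data $(\cL,C)$ in which all members of $\cL$ are self-dual.

(3) The orbit of $\wc$ is the only one if and only if $\Sigma$ is not a cone and has no self-dual reversible set.
\end{cor}

\begin{cor}\label{mfd}
Let $\Sigma$ be a connected closed homology manifold of positive dimension which is not a homology sphere. Its only data are $(\es,\es)$ and $(\{V\},\es)$, those of Verdier and Poincar\'e duality. Up to shifts and automorphisms, $\wc$ is the only Auslander dualizing complex over $R\otimes_kR$.
\end{cor}

\begin{proof}
The complex $\Sigma$ is not a cone, and $V$ is reversible but not self-dual. Suppose $I\ne V$ is reversible. A connected closed homology manifold contains no proper closed homology manifold of the same dimension. So it suffices to find a homology sphere of full dimension in $\Sigma$.

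If $I$ is not a face, let $\Lambda$ be the link in $\Sigma$ of a facet of $K_I$. By (R2) and connectedness, $\Lambda\ne\{\es\}$ and $K_I*\Lambda\subset\Sigma$. The link of a facet of $\Lambda$ contains $K_I$ and has the same dimension, so it equals $K_I$. Hence $K_I*\Lambda$ is the required sphere.

If $I$ is a face, pick $v\in I$ and let $\Lambda$ be the link of $I\sm v$. By (R2), the union of the stars of the vertices of $I$ becomes isomorphic to $K_I*\Lambda$ after stellar subdivision at $I$. Here the new vertex plays the role of $v\in\Lambda$. So this union is the required sphere.
\end{proof}

\begin{exmp}
Let $\Sigma=2^V$. The reversible sets are the subsets with at least three elements, and all are self-dual. A datum is a laminar family of such sets, together with a choice of some of its maximal members and some of the uncovered vertices. For $|V|=1,\dots,5$ the numbers of data are
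$$2,\qquad4,\qquad8+2=10,\qquad16+16+10=42,\qquad32+80+100+72=284 .$$
The $2^{|V|}$ data with $\cL=\es$ give tensor products of Verdier and Alexander duality. Each of the others involves Poincar\'e duality on the boundary of at least one face.
\end{exmp}

\end{document}
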